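\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large {\bf Black Holes with Negative Mass Are Inevitable\\[4pt] in Phantom Scalarization}}

\vspace{40pt}

\underline{ABSTRACT}
\end{center}

We prove that Einstein gravity with a massless phantom scalar coupled to the Gauss-Bonnet term has asymptotically-flat black holes of zero and negative mass, whenever the coupling function is increasing and convex on some interval next to the vacuum. Such black holes were previously obtained numerically, for one coupling. The ratio of mass to scalar charge takes every non-negative value, and in the case of spontaneous scalarization every mass between zero and the critical mass occurs. We also derive an exact mass formula that does not involve the coupling. It forces the mass to be negative once the scalar departs from its asymptotic value by $\pi$. Furthermore, we construct a single coupling for which the black hole mass is unbounded from below, even in units of the horizon radius.

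\thispagestyle{empty}
\pagebreak

\section{Introduction}

The Schwarzschild metric solves Einstein's equations for either sign of the mass, but it has a horizon only when the mass is positive. The positive mass theorem turns this observation into a general statement \cite{SY,Witten,GHHP}, at the cost of an energy condition. The simplest matter that violates the condition is a phantom scalar, whose kinetic term has the reversed sign. A free phantom scalar supports the Ellis-Bronnikov wormhole \cite{Ellis,Bronnikov}, which can have negative mass. It cannot, however, provide hair for a static black hole.

Hair becomes possible when the scalar couples to the Gauss-Bonnet term through a function $U(\phi)$ \cite{Kanti,SZ,DY,Silva,Antoniou}. Li, Liu and L\"u \cite{LLL} applied this mechanism to a phantom scalar, with
\be
U=\frac{\lambda^2}{12}\big(1-e^{-6\phi^2}\big)\,.\label{gauss}
\ee
They followed the hairy black holes numerically from a critical mass $M_{\rm cr}$ down to a small negative mass, of order $-10^{-2}\lambda$, and suggested that such objects may be unavoidable once exotic matter is allowed. The same theory has since been studied numerically for couplings that begin at order $\phi^4$ \cite{Zhang,Zou}. Only solutions of positive mass were retained in \cite{Zhang}, although the mass approaches zero at the end of two of the computed families. Negative mass also appears in numerical black holes of quadratic gravity \cite{LPPS}, and in models whose potential and coupling are reconstructed from a prescribed metric \cite{NO}.

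We are not aware of an existence proof for the negative mass black holes of \cite{LLL}, or of a result on which couplings admit them. The linear instability of the Schwarzschild black hole does not settle the matter, since it only concerns solutions with small hair and with mass near $M_{\rm cr}$. Families of Gauss-Bonnet black holes often terminate at positive mass, because the field equations degenerate at a finite radius \cite{Kanti,FMD}. One has to show that this does not happen before the mass changes sign.

In this paper, we prove three results.
\begin{itemize}
\item For every coupling, a static spherically-symmetric black hole of horizon radius $r_h$ obeys
\be
M<r_h\cos\tfrac12(\phi_h-\phi_\infty)\,,
\ee
where $\phi_h$ and $\phi_\infty$ are the values of the scalar on the horizon and at infinity. This follows from an exact formula (Theorem \ref{thm:mass}).
\item Black holes of zero and negative mass exist for every coupling that is increasing and convex on some interval $0<\phi\le\phi_0$ (Theorem \ref{thm:exist}). Nothing is assumed about $U$ elsewhere, apart from smoothness. This covers \eqref{gauss} and all the couplings of \cite{Zhang,Zou}.
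\item There is a fixed coupling, equal to \eqref{gauss} on any prescribed bounded range of $\phi$, with black holes for which $M\to-\infty$ and $M/r_h\to-\infty$ (Theorem \ref{thm:unbounded}).
\end{itemize}
The method is shooting from the horizon, combined with a priori estimates, as in the existence proofs for Einstein-Yang-Mills black holes \cite{SWY,BFM}. The main new ingredient is that, for a monotonic coupling and scalar, the single condition $M\ge0$ keeps the field equations nondegenerate everywhere outside the horizon. No numerical input is used.

The paper is organized as follows. Section 2 presents the theory and its local solutions at infinity and at the horizon. Section 3 derives the mass formula and the estimates. Section 4 contains the two existence theorems and a summary of their physical content. Section 5 concludes. Two longer constructions are given in the appendices.

\section{Phantom scalar with a Gauss-Bonnet coupling}

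\subsection{The theory}

We use the action and normalization of \cite{LLL},
\be
I=\int d^4x\sqrt{-g}\,\Big[R+\frac12(\partial\phi)^2-U(\phi)\,\cG\Big],\qquad
\cG=R^2-4R_{\mu\nu}R^{\mu\nu}+R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}\,.\label{action}
\ee
The function $U$ is smooth, and its derivatives are written $U_\phi$ and $U_{\phi\phi}$. The vacuum is $\phi=0$. Our hypothesis for the existence theorem is
\be
U_\phi>0\quad\hbox{and}\quad U_{\phi\phi}\ge0\qquad\hbox{for }0<\phi\le\phi_0\,,\label{H}
\ee
for some $\phi_0>0$. It holds for every analytic $U$ with a strict local minimum at $\phi=0$, and also for the linear coupling. Whenever \eqref{H} is assumed, $\phi_1$ denotes the smaller of $\pi$ and the first positive zero of $U_\phi$, if there is one. We are free to decrease $\phi_0$, and we take $\phi_0<\phi_1$.

\subsection{The static ansatz in proper distance}

We take the proper distance $\rho$ from the horizon as the radial coordinate,
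\be
ds^2=-N(\rho)^2dt^2+d\rho^2+r(\rho)^2d\Omega_2^2\,,\qquad \phi=\phi(\rho)\,.
\ee
A dot denotes $d/d\rho$, and a prime denotes $d/d\sigma\equiv r\,d/d\rho$. We define the dimensionless quantities
\be
\begin{gathered}
a=\dot r\,,\qquad b=\frac{r\dot N}{N}\,,\qquad s=-\frac12r\dot\phi\,,\qquad \delta=1-a^2\,,\\
k=\frac{8U_\phi}{r^2}\,,\qquad z=ks=-\frac{4\dot U}{r}\,,\qquad A=1-za\,,\qquad B=1-zb\,,
\end{gathered}
\ee
and the combinations
\be
\begin{gathered}
p=2a+z\delta\,,\qquad v=a+bA\,,\\
P=rp\,,\qquad \Pi=Nv\,,\qquad F=Nrs\,,\qquad Q=\dot N\delta\,.
\end{gathered}
\ee
The Gauss-Bonnet term is given by $Nr^2\cG=-8\dot Q$. Up to a total derivative and a constant factor, the action reduces to the Lagrangian
\be
L=N(1+a^2+s^2)+\dot NP\,.
\ee
Varying $N$, $r$ and $\phi$ gives
\be
\dot P=1+a^2+s^2\,,\qquad \dot\Pi=a\dot N+\frac{Ns^2}{r}\,,\qquad \dot F=-4U_\phi\dot Q\,.\label{eom}
\ee
The remaining Einstein equation states that the conserved energy of $L$ vanishes:
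\be
\delta-s^2=b\,(2aA+z\delta)\,,\qquad\hbox{or equivalently}\qquad B\delta=2abA+s^2\,.\label{con}
\ee

To see when these equations can be integrated, set $u=r^2\ddot N/N$ and $Y=1+4\ddot U$. Then $Y=1-ks'+az+16U_{\phi\phi}s^2/r^2$, and \eqref{eom} reads
\be
\begin{gathered}
2Aa'=\delta Y+s^2\,,\qquad Ba'+Au+abY=s^2\,,\\
s'+(a+b)s=\tfrac12k\,(2aba'-\delta u)\,.
\end{gathered}\label{expanded}
\ee
This is a linear system for $(a',u,s')$. Using \eqref{con}, its determinant is $2D$, where
\be
D=A^2+k^2\delta\Big(\frac32abA+\frac14s^2\Big)=A^2+k^2\delta\Big(\frac34B\delta-\frac12s^2\Big)\,.\label{D}
\ee
Thus the usual existence, uniqueness and smooth dependence theorems apply wherever $N$, $r$ and $D$ are positive.

\subsection{Behavior at infinity}

Let $x=(1-a,\,s,\,1/r)$. For small $x$, the constraint can be solved as $b=1-a+O(|x|^2)$, and \eqref{expanded} takes the form
\be
x'=-x+O(|x|^2)\,,\qquad \phi'=-2s\,,\label{sink}
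\ee
with a smooth right-hand side. This has two consequences. First, once $|x|$ falls below a threshold, which is uniform for bounded $\phi$, the solution extends to $r=\infty$ with $rx$ bounded. Second, the functions $r(1-a)$, $rs$, $\phi$ and $\log N$ satisfy differential equations in the variable $1/r$ that are smooth at $1/r=0$. Such a solution therefore has the falloffs
\be
a=1-\frac Mr+\cdots\,,\qquad N=N_\infty\Big(1-\frac Mr+\cdots\Big)\,,\qquad \phi=\phi_\infty+\frac{2\Sigma}{r}+\cdots\,,\label{falloff}
\ee
and it is determined near infinity by $(M,\Sigma,\phi_\infty,N_\infty)$. Here $M$ is the mass and $\Sigma$ is the scalar charge.

\subsection{Behavior at the horizon}

At a non-extremal horizon $\rho=0$, the functions $N/\rho$, $r$ and $\phi$ are smooth in $\rho^2$, with values $\kappa>0$, $r_h>0$ and $\phi_h$. Writing $a\simeq\alpha\rho/r_h$ and $s\simeq\chi\rho/r_h$, the equations require
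\be
2\alpha+\frac32k_h^2\alpha^2=1\,,\qquad \chi=\frac32k_h\alpha^2\,,\qquad k_h=\frac{8U_\phi(\phi_h)}{r_h^2}\,.\label{hor}
\ee
There is always exactly one positive root $\alpha$. It agrees with the expansion used in \cite{Zhang}, whose scalar is half of ours. In appendix A we show that this root determines a unique local solution, depending smoothly on the {\it horizon data} $(\phi_h,r_h)$ and on any parameters in $U$. The value of $\kappa$ only fixes the unit of time.

By a {\it black hole} we mean a smooth solution on $0\le\rho<\infty$ with such a horizon, with $N,r>0$ outside it, and with the falloffs \eqref{falloff}. We call it {\it regular} if $\alpha>0$ and $D>0$ everywhere.

Since both ends of the interval are now under control, the horizon data of regular black holes form an open set $\cO$, on which $M$, $\Sigma$ and $\phi_\infty$ are continuous. The same holds when parameters in $U$ are varied. The inequalities $a>0$ and $A>0$ on $\rho>0$ survive small changes of the data. So does $s>0$, provided that $\chi>0$ and $\Sigma>0$.

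\section{Global properties of the black holes}

\subsection{An exact mass formula}

The coupling has dropped out of the right-hand side of the first equation in \eqref{eom}. This gives a formula valid in all the theories \eqref{action}.

\begin{theorem}\label{thm:mass}
Let $U$ be arbitrary and let $\theta=\frac12(\phi-\phi_\infty)$. Every black hole satisfies
\be
M=r_h\cos\theta_h-\frac12\int_0^\infty\Big[(a-\cos\theta)^2+(s-\sin\theta)^2\Big]d\rho\,.\label{mass}
\ee
In particular $M<r_h\cos\theta_h$. If $|\phi-\phi_\infty|$ reaches $\pi$ anywhere on or outside the horizon, then $M<0$.
\end{theorem}

\begin{proof}
Since $r\dot\theta=-s$, the first equation in \eqref{eom} gives
\be
\frac{d}{d\rho}\Big(r\cos\theta-\frac P2\Big)=-\frac12\Big[(a-\cos\theta)^2+(s-\sin\theta)^2\Big]\,.
\ee
The quantity $r\cos\theta-P/2$ equals $r_h\cos\theta_h$ on the horizon and tends to $M$ at infinity. This proves \eqref{mass}. The inequality is strict because the integrand is $1$ at $\rho=0$. If $\cos\theta=0$ at some $\rho>0$, then $M\le-P(\rho)/2<0$.
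\end{proof}

We need two further functions. The first is
\be
E=2r-P=r(1-a)\big(2-z(1+a)\big)\,,\qquad \dot E=-(1-a)^2-s^2\,.\label{E}
\ee
It decreases from $2r_h$ to $2M$. For $z=0$, $E/2$ is the Brown-York energy \cite{BY}, whose monotonicity plays a similar role in \cite{ShiTam}. The second is
\be
K=r\Pi-\frac12NP=r^2A\dot N-\frac12Nrz\delta\,,\qquad \dot K=-rzQ\,,\label{K}
\ee
where the derivative follows from \eqref{eom} and \eqref{con}. It runs from $\kappa r_h^2$ to $N_\infty M$, and is a form of the generalized Komar charge \cite{LP,BCL}. Wherever $A>0$, we can eliminate $\dot N$ and obtain
\be
\dot K+\frac{z\delta}{rA}\,K=-\frac{Nz^2\delta^2}{2A}\le0\,.\label{Kode}
\ee

\subsection{Monotonicity of the scalar}

\begin{lemma}\label{lem:mono}
Assume \eqref{H}, and consider a regular black hole with $0<\phi_h\le\phi_1$ and $\phi\ge0$ everywhere. Either it is the Schwarzschild black hole with $\phi\equiv\phi_1$, or $s>0$ and $z>0$ for all $\rho>0$, and $\Sigma>0$.
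\end{lemma}

\begin{proof}
If $U_\phi(\phi_h)=0$, uniqueness gives the first alternative. Otherwise $\chi>0$, so that $s>0$ near the horizon. Suppose that $s$ has a first zero. At that point $k\ge0$, $A=B=1$ and $\delta=2ab$, and \eqref{expanded} gives
\be
\Big(1+\frac34k^2\delta^2\Big)s'=\frac34k\delta^2\,.
\ee
Since $s'\le0$, we must have $k=0$ or $\delta=0$. The data at this point are then those of a vacuum solution with constant $\phi$, which is flat if $\delta=0$. By uniqueness $s$ vanishes on a neighborhood, a contradiction. Hence $s>0$, so $0<\phi<\phi_1$ and $z>0$.

Suppose that $\Sigma=0$. If $M=0$ or $U_\phi(\phi_\infty)=0$, uniqueness at infinity makes $\phi$ constant. Otherwise $Q\simeq2N_\infty M^2/r^3$, and $F=4\int_\rho^\infty U_\phi\dot Q\,d\rho$ is negative at large $r$. Both contradict $s>0$.
\end{proof}

\subsection{Black holes with $M\ge0$}

Assuming \eqref{H}, let $\cK\subset\cO$ be the set of horizon data with $0<\phi_h\le\phi_1$ whose black hole has $\phi\ge0$ everywhere and $M\ge0$. We do not yet impose $\phi_\infty=0$. Let $q=1-Q/\kappa$.

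\begin{lemma}\label{lem:est}
For data in $\cK$ and all $\rho>0$,
\begin{gather}
a>0\,,\quad \dot N>0\,,\quad a^2+s^2<1\,,\quad z(1+a)<2\,,\quad A>\frac{1-a}{1+a}\,,\quad D\ge A^2\,,\label{est1}\\
\rho\le P<2r\le2(r_h+\rho)\,,\quad N\le\kappa P\,,\quad \dot N\le2\kappa\,,\quad a^4+\delta s^2\le q\le1\,.\label{est2}
\end{gather}
\end{lemma}

\begin{proof}
The Schwarzschild case is immediate, so let $s,z>0$. The function $E$ decreases strictly to $2M\ge0$, and hence $E>0$ and $P<2r$. The factors in \eqref{E} are positive at the horizon and cannot vanish, so $a<1$ and $z(1+a)<2$. Also $P\ge\rho>0$, which excludes $a=-1$. Thus $\delta>0$. We have $A\ge1$ where $a\le0$, and $A>(1-a)/(1+a)$ where $a>0$.

By \eqref{Kode}, $K\exp\int z\delta/(rA)\,d\rho$ is non-increasing, and its limit at infinity is non-negative. Hence $K\ge0$, and \eqref{K} gives $\dot N>0$.

Next, \eqref{con} and \eqref{eom} give the two identities
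\be
\begin{aligned}
P\Pi-Nr&=Nr\,(a^2+az\delta B-s^2)\,,\\
\frac{d}{d\rho}(P\Pi-Nr)&=N\big[a^3+a^2b\,(1+2A)+(p+v)s^2\big]\,.
\end{aligned}
\ee
The function $P\Pi-Nr$ vanishes at the horizon and increases strictly as long as $a>0$. At a zero of $a$ it would equal $-Nrs^2$. Therefore $a>0$ throughout. Now \eqref{con} gives $\delta>s^2$ and $B>0$, and \eqref{D} gives $D\ge A^2$.

Finally, \eqref{con} and $zb<1$ imply
\be
bp=\delta-s^2+2a^2zb<1+a^2-s^2\,.
\ee
Thus $\dot NP\le N(1+a^2-s^2)\le N\dot P$, and $N/P$ decreases from its horizon value $\kappa$. It follows that $\dot N\le\kappa(1+a^2-s^2)$. Multiplying by $\delta$ gives $0\le Q\le\kappa(1-a^4-\delta s^2)$.
\end{proof}

These estimates prevent any degeneration at the boundary of $\cK$.

\begin{lemma}\label{lem:closed}
The set $\cK$ is closed in $(0,\phi_1]\times(0,\infty)$.
\end{lemma}

\begin{proof}
Take a limit point of $\cK$, and continue its local solution for as long as $N,r,D>0$. By continuous dependence, this solution has $0\le\phi\le\phi_1$ and $s\ge0$, and obeys the non-strict forms of \eqref{est1} and \eqref{est2}. In particular $k\le k_*r_h^2/r^2\le k_*$ for a constant $k_*$.

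If $z\le\frac12$, then $A\ge\frac12$. If $z>\frac12$, then $z^2\le k^2\delta\le2k_*^2(1-a)$ gives $A\ge(1-a)/2\ge1/(16k_*^2)$. Hence $D$ is bounded away from zero. All the variables, as well as $1/N$ and $1/r$, stay bounded on bounded intervals away from the horizon. The solution therefore exists for all $\rho$.

As $\rho\to\infty$ we have $r\ge\rho/2\to\infty$ and $z\le k\to0$. Then $E\le2r_h$ forces $a\to1$, and $s^2\le\delta$ forces $s\to0$. By \eqref{sink} the solution is asymptotically flat. Its data lie in $\cO$, and $M\ge0$ by continuity.
\end{proof}

\section{Existence results}

\subsection{Limits of the horizon data}

We shall shoot from a rectangle in the $(\phi_h,r_h)$ plane. The next lemma describes its sides. Let $c=15^{-4}$, and decrease $\phi_0$ so that $\phi_0<c/4$.

\begin{lemma}\label{lem:sides}
Assume \eqref{H}.
\begin{itemize}
\item[(i)] For large $r_h$, all data with $0\le\phi_h\le\phi_1$ lie in $\cO$. As $r_h\to\infty$, we have $M/r_h\to\frac12$ and $\sup|\phi-\phi_h|\to0$, uniformly in $\phi_h$.
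\item[(ii)] Data in $\cK$ with $\phi_h=\phi_0$ have $M>0$ and $\Sigma/M<16\phi_0/c$.
\item[(iii)] The point $(\phi_0,r_h)$ is not in $\cK$ when $r_h$ is sufficiently small.
\item[(iv)] Data in $\cK$ have $\phi_\infty>0$ if $\phi_h=\phi_1$, or if $\phi_h\ge\phi_0$ and $r_h$ is sufficiently small.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Rescaling lengths to $r_h=1$ replaces $U$ by $U/r_h^2$. The claim follows by continuity from the Schwarzschild black hole with constant $\phi$.

(ii) Use units $r_h=\kappa=1$. By \eqref{H}, both $U_\phi$ and $k$ are non-increasing along the solution, and $k\to0$. Let $\rho_1$ be the first $\rho\ge\frac14$ with $k\le1$, and let $r_1=r(\rho_1)$. For $\rho\ge\rho_1$, Lemma \ref{lem:est} gives
\be
\frac15\le\frac{\rho}{1+\rho}\le p=2a+ks\delta\le2q^{1/4}+q^{1/2}\le3q^{1/4}\,,
\ee
so that $c\le q\le1$. Integrating the scalar equation by parts, we have
\be
F=4U_\phi\,q+4\int_0^\rho q\,|dU_\phi|\,.
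\ee
Hence, for $\rho\ge\rho_1$,
\be
cJ\le F\le J\,,\qquad J\equiv4U_\phi\big|_{\rho_1}+4\int_0^{\rho_1}q\,|dU_\phi|\,.
\ee
Since $N<2r$, we get $-\dot\phi=2F/(Nr^2)\ge cJ/r^3$. Integrating, with $d\rho\ge dr$, gives
\be
\phi_0\ge\frac{cJ}{2r_1^2}\ge\frac c4\,k(\rho_1)\,.
\ee
Thus $k(\rho_1)<1$, which means that $\rho_1=\frac14$. Then $r_1\le\frac54$ and $N_\infty\Sigma\le J<4\phi_0/c$. On the other hand, \eqref{K} with $z<2$ and $Q\le1$ gives
\be
N_\infty M=1-\int_0^\infty rzQ\,d\rho\ge1-\int_0^{1/4}2(1+\rho)\,d\rho-J\phi_0>\frac7{16}-\frac{4\phi_0^2}{c}>\frac14\,.
\ee

(iii) For data in $\cK$, the bound $z<2$ implies
\be
U(\phi_h)-U(\phi(\rho))=\frac14\int_0^\rho rz\,d\rho\le\frac12\rho\,(r_h+\rho)\,.\label{drop}
\ee
For $\phi_h=\phi_0$ and small $r_h$, the scalar therefore stays in $[\phi_0/2,\phi_0]$ on the interval $\rho\le3r_h$. On this interval $F\le2\kappa r^2\le32\kappa r_h^2$. Since $\phi$ is monotonic,
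\be
\kappa q=\int_0^\rho\frac{dF}{4U_\phi}=\frac{F}{4U_\phi}-\int_0^\rho F\,d\Big(\frac1{4U_\phi}\Big)=\kappa\,O(r_h^2)\,.
\ee
Now $a^4\le q$ gives $r(3r_h)/r_h\to1$ as $r_h\to0$. This contradicts $2r>\rho$.

(iv) If $\phi_h=\phi_1$ is a zero of $U_\phi$, then $\phi_\infty=\phi_1$. If $\phi_h=\phi_1=\pi$, then $M\ge0$ implies $\phi_\infty>0$ by Theorem \ref{thm:mass}. Suppose next that $\phi_h\ge\phi_0$ and $\phi_\infty=0$, and define $\rho_2$ by $\phi(\rho_2)=\phi_0/2$. By \eqref{E} we have $\int s^2d\rho\le2r_h$. The Cauchy-Schwarz inequality and $r>\rho/2$ give
\be
\frac{\phi_0}2=2\int_{\rho_2}^\infty\frac sr\,d\rho\le4\sqrt{\frac{2r_h}{\rho_2}}\,.
\ee
Thus $\rho_2\le128r_h/\phi_0^2$, and \eqref{drop} yields $U(\phi_0)-U(\phi_0/2)=O(r_h^2)$. This is impossible for small $r_h$.
\end{proof}

\subsection{Black holes with zero and negative mass}

When $U_\phi(0)=0$ and $U_{\phi\phi}(0)>0$, the Schwarzschild black hole scalarizes spontaneously. The critical mass $M_{\rm cr}$ is the mass at which the static, horizon-regular solution of
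\be
\Box\psi+U_{\phi\phi}(0)\,\cG\,\psi=0\label{lin}
\ee
is nodeless and vanishes at infinity \cite{DY,Silva}. In the variable $r/M$, the coefficient of $\psi$ is positive and proportional to $M^{-2}$. By Sturm comparison, the solution changes sign whenever $0<M<M_{\rm cr}$.

\begin{theorem}\label{thm:exist}
Assume \eqref{H}, and consider the regular black holes whose scalar decreases strictly to $\phi_\infty=0$, with $\Sigma>0$.
\begin{itemize}
\item[(a)] There is $\mu>0$ such that their masses take every value in $[-\mu,\mu]$.
\item[(b)] Their ratio $M/\Sigma$ takes every value in $[0,\infty)$.
\item[(c)] If $U_\phi(0)=0$ and $U_{\phi\phi}(0)>0$, their masses take every value in $[-\mu,M_{\rm cr})$.
\end{itemize}
\end{theorem}

We use the classical crossing lemma of plane topology (see, e.g., \cite{RZ,PZ}). Divide the boundary of a closed disk into four consecutive arcs. If a compact subset of the disk meets every path joining one pair of opposite arcs, then it contains a compact connected set meeting both of the other two arcs.

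\begin{proof}
(a) Let $\mathcal R=[\phi_0,\phi_1]\times[r_-,r_+]$. We refer to $\phi_h=\phi_0$, $\phi_h=\phi_1$, $r_h=r_-$ and $r_h=r_+$ as its left, right, bottom and top sides. Interiors and boundaries of subsets are taken relative to $\mathcal R$. Choose $r_-$ small enough for Lemma \ref{lem:sides} (iii) and (iv). Choose $r_+$ so large that the top side lies in $\cK$, with $\phi_\infty>0$ and $M>0$.

By Lemma \ref{lem:closed}, $\cK\cap\mathcal R$ is a compact subset of $\cO$. It has a compact neighborhood $W\subset\cO\cap\mathcal R$ with the following properties.
\begin{itemize}
\item The corner $(\phi_0,r_-)$ is not in $W$.
\item In $W$, we have $M>0$ on the left side, and $\phi_\infty>0$ on the bottom and right sides.
\item All the solutions in $W$ have $a>0$ and $A>0$ for $\rho>0$. Those with $\phi_\infty\ge0$ have $\phi\ge0$ everywhere.
\end{itemize}
The first two follow from Lemma \ref{lem:sides}, and the inequalities on $a$ and $A$ from Lemma \ref{lem:est}. For the last statement, note that near a point of $\cK$ with $\phi_\infty>0$ the scalar stays positive. Near a point with $\phi_\infty=0$ it stays monotonic, by Lemma \ref{lem:mono}.

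A point of $W$ with $\phi_\infty\ge0$ and $M\ge0$ thus belongs to $\cK$, and is not on $\partial W$. By compactness there is $\mu>0$ such that $M<-\mu$ on $\partial W\cap\{\phi_\infty\ge0\}$. Decrease $\mu$ so that $M>\mu$ on the top side, and on the part of the left side in $W$. For $|m|\le\mu$, define
\be
X=\{(\phi_h,r_h)\in W:\ \phi_\infty\ge0\,,\ M\ge m\}\,.
\ee
This compact set avoids $\partial W$. At each point of $\partial X$ we therefore have $\phi_\infty=0$ or $M=m$.

The set $X$ contains the top side, and misses a short arc of the perimeter of $\mathcal R$ around the corner $(\phi_0,r_-)$. Every path between these two arcs meets $\partial X$. By the crossing lemma, $\partial X$ contains a compact connected set $\cC$ that meets the left side, and also meets the bottom or the right side. On the left side $M>m$, so $\phi_\infty=0$ there. On the bottom or right side $\phi_\infty>0$, so $M=m$ there.

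The connected set $\cC$ is thus covered by two nonempty closed subsets, $\{\phi_\infty=0\}$ and $\{M=m\}$. They must intersect. At a common point, Lemma \ref{lem:mono} shows that $\phi$ decreases strictly and that $\Sigma>0$.

(b) Take $m=0$. The Schwarzschild solutions with $\phi\equiv\phi_1$ do not lie on $\partial X$, so $\Sigma>0$ on $\cC$. The continuous function $M/\Sigma$ on $\cC$ takes the value $0$, and by Lemma \ref{lem:sides} (ii) a value above $c/(16\phi_0)$. Every point of $\cC$ with $M>0$ has $\phi_\infty=0$. The claim follows from (a) and the freedom to decrease $\phi_0$.

(c) Fix $0<m<M_{\rm cr}$. The argument of (a) applies again, provided that $M>m$ on the top side and $M\ne m$ on the part of the left side in $\cK$. The first condition holds for large $r_+$. If the second failed for arbitrarily small $\phi_0$, there would be a sequence in $\cK$ with $M=m$ and $\phi_h\to0$. Its horizon radii are bounded below by Theorem \ref{thm:mass}, and above by Lemma \ref{lem:sides} (i). A subsequence converges to the Schwarzschild black hole of mass $m$. By smooth dependence on the data, $\phi/\phi_h$ converges to the horizon-regular solution of \eqref{lin}. That solution is then non-negative, which contradicts $m<M_{\rm cr}$.
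\end{proof}

\subsection{Masses unbounded from below}

The masses obtained so far, like those of \cite{LLL}, lie in a bounded interval. We now show that this is not a general property of the theories \eqref{action}.

\begin{theorem}\label{thm:unbounded}
Let $U_0$ be any smooth coupling, for example \eqref{gauss}, and let $\Phi>0$. There is a smooth coupling $U$, equal to $U_0$ for $|\phi|\le\Phi$, with a sequence of regular black holes satisfying
\be
\phi_\infty=0\,,\qquad M\to-\infty\,,\qquad M/r_h\to-\infty\,.
\ee
Their scalars decrease strictly, and $U-U_0$ is even and non-decreasing in $|\phi|$.
\end{theorem}

The building block is the following lemma, proved in appendix B.

\begin{lemma}\label{lem:block}
For every $C>0$ there is a smooth non-decreasing coupling $V$, vanishing for $\phi\le C$, which has a regular black hole with $\phi_\infty=0$, $s>0$, $\chi>0$, $\Sigma>0$ and $M<-Cr_h$.
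\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:unbounded}]
Suppose that $U_{j-1}$ and $j-1$ of its black holes have been constructed. Choose $C$ such that $C-3$ exceeds $j$, $\Phi$ and the horizon values of the scalar in these black holes. Take $V$ and the data $(\phi_h,r_h)$ from Lemma \ref{lem:block}. For $|\tau|\le1$, consider
\be
U_j(\phi)=U_{j-1}(\phi)+\Lambda^2\big[V(\phi-\tau)+V(-\phi-\tau)\big]\,,
\ee
with the horizon data $(\phi_h+\tau,\Lambda r_h)$.

Rescaling lengths by $\Lambda$ divides the coupling by $\Lambda^2$. As $\Lambda\to\infty$, the solution therefore converges to that of Lemma \ref{lem:block}, with the scalar shifted by $\tau$. The convergence is uniform in $\tau$. For large $\Lambda$, all these data give regular black holes with $s>0$, with horizon radius above $1$, and with a ratio of mass to horizon radius below $-j$. Moreover, $\phi_\infty$ has opposite signs at $\tau=\pm1$, so it vanishes for some $\tau$. This is the $j$'th black hole.

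The added term vanishes for $|\phi|\le C-1$, so the earlier black holes are unaffected. Each bounded range of $\phi$ is modified only finitely often. Hence $U=\lim U_j$ is smooth and admits the entire sequence.
\end{proof}

\subsection{Summary}

\noindent{\bf Mass spectrum:} For the coupling \eqref{gauss}, Theorem \ref{thm:exist} proves that there is a hairy black hole of every mass in $[-\mu,M_{\rm cr})$. It also gives black holes of zero and negative mass for the quadratic and linear couplings, and for the quartic, polynomial and exponential couplings of \cite{Zhang,Zou}. In particular, the restriction to positive mass in \cite{Zhang} leaves out solutions for each of the couplings considered there.

\medskip
\noindent{\bf Long-range force:} The force between two identical distant black holes is $(\Sigma^2-M^2)/r^2$ \cite{LLL}. By Theorem \ref{thm:exist} (b), every theory obeying \eqref{H} has black holes that attract, black holes that repel, and black holes for which this force cancels exactly.

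\medskip
\noindent{\bf Thermodynamics:} Normalize $U(0)=0$. The temperature is $T=\kappa/(2\pi N_\infty)$, and the Wald entropy \cite{Wald} is $S=\pi r_h^2-4\pi U(\phi_h)$. Every black hole in $\cK$ with $\phi_\infty=0$ satisfies
\be
2TS<M<\frac12r_h\,.\label{sandwich}
\ee
The lower bound follows by integrating \eqref{K}, with $Q<\kappa$ and $rz=-4\dot U>0$. For the upper bound, note that $r/2-P^2/(8r)$ runs from $r_h/2$ to $M$, and that
\be
8\,\frac{d}{d\rho}\Big(\frac r2-\frac{P^2}{8r}\Big)=-z\delta\,(2-ap)-2ps^2<0\,,
\ee
since $a<1$ and $p<2$. The bounds \eqref{sandwich} account for two numerical observations of \cite{LLL}. The hairy black hole is lighter than the Schwarzschild black hole of the same area, and its entropy is already negative when its mass reaches zero.

\section{Conclusions}

We studied static spherically-symmetric black holes in Einstein gravity with a phantom scalar coupled to the Gauss-Bonnet term. We proved that black holes of zero and negative mass exist under a condition that involves only the shape of the coupling next to the vacuum. Within this class of theories, this establishes the suggestion of \cite{LLL} that such black holes cannot be avoided. Two facts are responsible. The black holes considered here cannot degenerate while their mass is non-negative, and the mass formula \eqref{mass} does not allow it to stay non-negative as the hair grows. We also showed that a single theory can have black holes of arbitrarily large negative mass.

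The results have definite limits. The number $\mu$ comes from a compactness argument and is not explicit, and we do not prove uniqueness at a given mass. The coupling of Theorem \ref{thm:unbounded} is constructed for the purpose, and the theorem does not assert that the spectrum of \eqref{gauss} itself is unbounded. Our analysis concerns the horizon and its exterior, and does not address stability. Since radially stable phantom black holes of positive mass have been found numerically \cite{Zou}, it would be interesting to know whether radial stability can persist through $M=0$.

\appendix

\section{Local solutions at the horizon}

Use units $r_h=\kappa=1$, so that $r_h$ becomes a parameter in $U$. Write
\be
a=\rho\,\alpha\,,\qquad s=\rho\,\chi\,,\qquad \dot N=1+\rho^2\nu\,,
\ee
where $\alpha$, $\chi$ and $\nu$ are now functions of $\rho^2$. The functions $N$, $r$ and $\phi$ are recovered by integration. The equations \eqref{eom}, integrated from the horizon, are
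\be
\begin{gathered}
P=\int_0^\rho(1+a^2+s^2)\,d\rho\,,\qquad
\Pi-r=\int_0^\rho\Big[a(\dot N-1)+\frac{Ns^2}r\Big]d\rho\,,\\
F=4U_\phi\,q-4\int_0^\rho q\,dU_\phi\,,\qquad q=\rho^2(\alpha^2-\nu\delta)\,.
\end{gathered}
\ee
Dividing the three equations by $\rho$, $\rho^2$ and $\rho^2$ respectively, we obtain
\be
2\alpha+k_h\chi-1=\rho^2R_1\,,\quad \alpha+\nu-k_h\chi\alpha=\rho^2R_2\,,\quad
\chi-\tfrac12k_h(\alpha^2-\nu)=\rho^2R_3\,.\label{fuchs}
\ee
The remainders $R_i$ contain no derivatives of the unknowns. They are built from smooth functions and from the averages $g\mapsto\int_0^1y^jg(y^2\rho^2)\,dy$ with $j\ge0$.

At $\rho=0$, the system gives $\nu=-2\alpha^2$ and \eqref{hor}. The Jacobian of its left-hand side with respect to $(\alpha,\chi,\nu)$ is $-(2+3k_h^2\alpha)$, which is nonzero at the positive root.

Set $\rho^2=\epsilon\xi$ with $0\le\xi\le1$. The averages are bounded operators on $C^l[0,1]$ for every $l$. Thus \eqref{fuchs} is a smooth equation in this Banach space, and its linearization at $\epsilon=0$ is invertible. The implicit function theorem gives a locally unique solution for small $\epsilon$, smooth in the data and parameters. Since $l$ is arbitrary and $D>0$ near the horizon, the solution is smooth in $\rho^2$. The conserved energy $N[b(2aA+z\delta)-\delta+s^2]$ vanishes at $\rho=0$, so \eqref{con} holds as well.

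\section{Proof of Lemma \ref{lem:block}}

We choose the function $z$ along the solution and read off the coupling afterwards. This is a version of the reconstruction method (see, e.g., \cite{NO,Ernazarov}), here with no scalar potential.

\medskip
\noindent{\bf A planar system:} The first two equations in \eqref{eom} can be written as
\be
p'=\delta A+s^2\,,\qquad v'=s^2-b^2A\,.\label{planar}
\ee
Let $w=v-p/2=K/(Nr)$. We work in the region $p>2$, $w<0$. For $0\le z<1$ with $1-pz+z^2>0$, the other variables are given by
\be
A=\sqrt{1-pz+z^2}\,,\qquad a=\frac{p-z}{1+A}\,,\qquad b=\frac{v-a}{A}\,,
\ee
and $s^2$ is given by \eqref{con}. We call such a $z$ {\it admissible} if $s^2>0$.

At fixed $(p,v)$, one has $2A\,da=-\delta\,dz$. As $z$ increases from $0$, therefore, $a$ increases from $p/2>1$, while $A$ decreases. Hence $\delta<0$ and $b<0$, and $b\delta=(a-v)(a^2-1)/A$ increases. Differentiating \eqref{con} gives $d(s^2)=-z\,d(b\delta)$, so $s^2$ decreases. The admissible values of $z$ thus form an interval beginning at $0$. Consequently, we can pass smoothly from one admissible choice of $z$ to another over an arbitrarily short range of $\sigma$, with an arbitrarily small change in $(p,v)$.

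Given a solution of \eqref{planar} with smooth admissible $z$, integrate $r'=ar$, $N'=bN$ and $\phi'=-2s$, with $s>0$. Since $\phi$ is monotonic, we can define a coupling by
\be
V_\phi=\frac{r^2z}{8s}\ge0\,.\label{recon}
\ee
The first two equations in \eqref{eom} and the constraint hold by construction. The scalar equation follows from them, because the energy of $L$ is constant and $\dot\phi\ne0$. Moreover $D>0$ by the second form of \eqref{D}, since $\delta<0$ and $B\ge1$.

\medskip
\noindent{\bf Self-similar solutions:} For $0<n<1$, let $d_n=2-n+n^2$. Substitution in \eqref{con} and \eqref{planar} shows that
\be
a=a_n=\frac1{\sqrt{1-n^2}}\,,\qquad b=-na\,,\qquad A=\frac{n(1+n)}{d_n}\,,\qquad s^2=n^2a^2A
\ee
is an equilibrium, with the admissible value $z=(1-A)/a$. It is located at
\be
p_n=\frac{2a_n(2-n+n^3)}{d_n}\,,\quad w_n=-\frac{2a_nn^3}{d_n}\,,\quad v_n=\frac{a_n(1-n)(2+n+n^2)}{d_n}\,.
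\ee
Since
\be
\frac{d\log p_n}{dn}=\frac{n^2(3+5n-5n^2+n^3)}{(1-n^2)\,d_n\,(2-n+n^3)}>0\,,
\ee
the equilibria form a graph $w=\omega(p)$ over $p>2$. As $n\to0$ we have $p_n-2\simeq n^3/2$ and $w_n\simeq-n^3$, so that $\omega(p)\simeq-2(p-2)$. As $n\to1$ we have $w_n\to-\infty$ and $v_n\to0^+$.

Near an equilibrium, choose $z=(p-2a_n)/(1-a_n^2)$, which holds $a$ fixed at $a_n$. In terms of $A$ and $\eta=-bA/a$, the system \eqref{planar} becomes
\be
\frac{dA}{d\log r}=\frac Z{n^2}-A\,,\qquad \frac{d\eta}{d\log r}=\frac{\eta^2}A-Z\,,\qquad
Z=(2+n^2)\eta-n^2-\frac{n^2\eta}A\,.
\ee
Its Jacobian at the equilibrium has trace $n-1<0$ and determinant $2d_n>0$. The equilibrium is therefore attracting. For $n$ in a compact subinterval of $(0,1)$, it attracts a neighborhood of uniform size, along orbits that remain admissible. By increasing $n$ in finitely many small steps, we can move from near any one equilibrium to an arbitrarily small neighborhood of any later one.

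\medskip
\noindent{\bf The inner part:} Apply Theorem \ref{thm:exist} to a linear coupling. It gives a regular black hole with $M<0$, and its proof shows that $a,A,s,z>0$ for $\rho>0$. Since $a>1$ at large $r$, there is a point with $a=1$. This is the unique zero of $E$, and beyond it $p>2$ and $a>1$. At this point \eqref{con} gives $2bA=-s^2$, so that $K<0$. By \eqref{Kode}, $K$ remains negative. From there on, the black hole is an admissible solution of \eqref{planar}.

This part of the orbit starts at $p=2$ with $w<0$, which is below the graph of $\omega$. At large $r$ we have $p-2\simeq-2M/r$ and $w\simeq M/r$. Thus $w\simeq-(p-2)/2$, which is above the graph. The orbit therefore passes through one of the equilibrium points. We keep the black hole up to that point, and then switch $z$ to the choice that holds $a$ fixed. Next we increase $n$, until we reach a point with $0<v<1$ and $w<-C$.

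\medskip
\noindent{\bf The outer part:} Finally we switch $z$ smoothly to zero, preserving these two inequalities. Let $N_*$, $r_*$ and $w_*$ be the values at the end of the switch, and put $\sigma=0$ there. For $z=0$ the equations are
\be
v'=1-v^2\,,\qquad w'=-vw\,,\qquad a=v-w\,,\qquad b=w\,,\qquad s^2=1-v^2+w^2\,.
\ee
Hence $v$ increases to $1$ and $w\to0$, so that the solution is asymptotically flat. The function $F$ is a positive constant, which gives $\Sigma>0$. Since $s\ge|w|\ge|w_*|e^{-\sigma}$, the scalar decreases by at least $2|w_*|>C$ in this region. The function $K$ is also constant, while $N$ decreases. Therefore
\be
M=\frac{N_*}{N_\infty}\,r_*w_*<r_*w_*<-Cr_h\,.
\ee

Shift $\phi$ so that $\phi_\infty=0$. The function $V_\phi$ in \eqref{recon} is then smooth and non-negative on $(0,\phi_h]$. It vanishes for $\phi\le C$ and is a positive constant near $\phi_h$. Extend it by these constant values, and integrate it with $V(0)=0$. This proves the lemma. \qed

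\end{document}
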